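\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{algorithm}{Algorithm}[section]

\newcommand{\Real}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Failure of polynomial long-time $H^1$ bounds for the 2D Navier-Stokes equations with no-slip obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the long-time enstrophy of a 2D Navier-Stokes flow with no-slip walls cannot in general be bounded by any power of the Reynolds number. The domain is fixed: it is a disk with countably many small circular obstacles. For every $p$ and every sufficiently small viscosity $\nu$, we construct a time-periodic, spatially smooth force of size at most one for which every solution satisfies $\limsup_{t\to\infty}\|\nabla u\|_{L^2}\ge\nu^{-p}$. For each single $\nu$, finitely many obstacles suffice. Consequently, the polynomial stability bounds known for periodic flows and their discretizations do not extend to general bounded domains, for any convergent numerical method. The proof builds a cascade of shear instabilities, each of which drives a narrower and faster jet through the pressure.
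\end{abstract}

\section{Introduction}

This paper concerns the long-time size of solutions of the Navier-Stokes system in a bounded planar domain $\Omega$ with no-slip walls:
\begin{equation}\label{NS}
u_t-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0.
\end{equation}
We take $\Omega$ inside the unit disk and $f$ of size at most one, and write $Re=\nu^{-1}$. The energy inequality bounds the long-time average of the enstrophy $\|\nabla u\|_{L^2}^2$ by $C\,Re^2$. In the periodic setting the nonlinearity conserves enstrophy, and the same bound holds at every large time. Walls, however, create vorticity. For smooth $\Omega$ the classical estimate, which goes back to Foias and Prodi \cite{FP} (see \cite[Ch.~III]{Temam2}), is
\[
\limsup_{t\to\infty}\|\nabla u(t)\|_{L^2}\le\exp(C\,Re^{8}).
\]
Resolution requirements and time step restrictions are derived from this quantity, so it is important to know whether the exponential can be replaced by a power.

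The same issue runs through the numerical literature. Uniform-in-time $H^1$ bounds were proved under time step restrictions by Tone and Wirosoetisno \cite{TW} for implicit Euler and by Rebholz and Tone \cite{RT} for BDF2. For periodic flows, Gottlieb et al.\ \cite{GTWWW} and Wang \cite{Wang} used bounds of this kind to study the convergence of long-time statistics. Heister, Olshanskii and Rebholz \cite{HOR} stressed that constants exponential in $Re$ are of little practical use. For a velocity-vorticity finite element method on the torus they proved $\|\nabla u_h^n\|_{L^2}\le O(Re^5)$, with no step restriction and no Gronwall lemma. They note that their analysis also allows Dirichlet data for both velocity and vorticity. That is a different problem from \eqref{NS}, where the wall vorticity is unknown. More recently, Andrews, Shams and Farrell \cite{ASF} designed methods that preserve the enstrophy balance, and Huang, Shen and Wang \cite{HSW} obtained no-slip $H^1$ bounds on arbitrary time grids by a uniform Gronwall argument. To our knowledge, no polynomial bound for \eqref{NS} is known, and none has been disproved on any domain. (The enstrophy blow-up in \cite{Gazzola} is caused by unbounded forces.)

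We prove that \textit{polynomial bounds are false on general bounded domains}. We construct one connected domain $\Omega_*$, a disk with small circular obstacles accumulating at its center, with the following property. For all $m$ and $p$ and all sufficiently small $\nu$, there is a time-periodic force with $\|f\|_{C^m}+\|f_t\|_{C^m}\le1$ such that \textit{every} solution of \eqref{NS} satisfies
\[
\limsup_{t\to\infty}\|\nabla u(t)\|_{L^2}\ge Re^{\,p}.
\]
This is Theorem \ref{t_main}. It follows that \textit{no convergent method}, whatever its formulation, has a mesh-independent polynomial enstrophy bound on $\Omega_*$.

The mechanism is hydraulic. A cloud of tiny obstacles acts as a linear drag, and we use such drag to build a circuit of $N$ long lanes, each $K$ times narrower than the one before. The jet in a lane is unstable. Its growing wave pushes against the drag and produces a pressure difference, which drives a flux through the next lane. Only a factor $K^{1/(4N)}$ of flux is lost, so the new jet is almost $K$ times faster, and it is unstable in turn. The first jet costs a fixed power of $K$ in the force. The later ones need only negligible seeds, and the last has enstrophy larger than $K^{2N}$.

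Several ideas are borrowed. Nested layers whose errors are absorbed by the force are due to C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}; see also \cite{CFM}. Growing waves that act through their mean stress appear in OpenAI's forced 3D blow-up construction, as presented in \cite{LR}. The view of a cascade as a circuit is from Tao \cite{Tao}, and high-order approximation of an instability is from Grenier \cite{Grenier}. We also use Kato's boundary corrector \cite{Kato}, the feedback of Azouani, Olson and Titi \cite{AOT}, and Allaire's derivation of Brinkman's law \cite{Allaire}; see \cite{FNN} for the evolutionary case.

Section \ref{s_prelim} fixes notation and constructs the unstable jet. Section \ref{s_circuit} builds the circuit and proves that it transfers flux from one lane to the next. Section \ref{s_cascade} constructs the cascade for the equations with drag. In Section \ref{s_noslip} we replace the drag by obstacles and prove the main result.

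We close this introduction with the limits of the result. The domain $\Omega_*$ is infinitely connected. On smooth domains we exclude every polynomial bound whose constant is controlled by upper bounds on the diameter, area and Poincar\'e constant, but the question for one fixed smooth domain remains open. The force depends on time and on $\nu$, as the estimates of \cite{HOR} allow.

\section{Notation and Preliminaries}\label{s_prelim}

The $L^2$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\nabla^\perp=(\partial_y,-\partial_x)$. For a bounded open set $\Omega$, let $V(\Omega)$ be the closure in $H^1_0(\Omega)^2$ of the solenoidal $C_c^\infty$ fields. Its elements are extended by zero. For data in the $L^2$ closure of $V(\Omega)$, problem \eqref{NS} has a unique weak solution \cite[Ch.~III]{Temam1}. This needs no boundary regularity, because Ladyzhenskaya's inequality $\|v\|_{L^4}^2\le C\|v\|\|\nabla v\|$ has a universal constant. Forces are defined on the whole plane and are measured by
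\[
|f|_m:=\operatorname*{ess\,sup}_t\left(\|f(t)\|_{C^m(\Real^2)}+\|f_t(t)\|_{C^m(\Real^2)}\right).
\]
We set $\nu=1$ until Theorem \ref{t_main}.

A smooth function $h\ge0$ is called \textit{flat} if $|h^{(j)}|\le C_{j,\delta}h^{1-\delta}$ for all $j$ and all $\delta\in(0,1)$. Our cutoffs are built from the flat, nondecreasing step
\[
\chi(x)=\frac{e^{-1/x}}{e^{-1/x}+e^{-1/(1-x)}}\quad(0<x<1),\qquad \chi=0\ \text{ for }x\le0,\qquad \chi=1\ \text{ for }x\ge1.
\]

Consider an inviscid shear flow $U(Y)$ in the presence of a drag coefficient $b(Y)$. A perturbation with stream function $e^{zt+inx}\varphi(Y)$ is governed by the operator
\[
\cR_n(z)\varphi:=(z+b+inU)(\varphi''-n^2\varphi)+b'\varphi'-inU''\varphi .
\]

\begin{lemma}[An unstable jet that exerts a net force]\label{l_jet}
There are flat functions $U$ and $b$, a number $\lambda$ with $\gamma:=\re\lambda>0$, and a smooth solution $\varphi$ of $\cR_1(\lambda)\varphi=0$ with the following properties. We have $0<U\le\frac12$ on $(-1,1)$, $U=0$ elsewhere, and $\operatorname{supp}b\subset[2,3]$. On each half-line $\pm Y\ge3$, $\varphi$ is a multiple of $e^{-|Y|}$. Finally, the compactly supported function $F:=2\im(\bar\varphi\varphi'')$ satisfies
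\begin{equation}\label{Theta}
\Theta:=\int_\Real\frac{F}{2\gamma+b}\,dY\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
For $\re z>0$, take the solution of $\cR_1(z)\varphi=0$ that equals $e^Y$ for $Y\le-1$, and let $\mathcal D(z)$ be its coefficient of $e^Y$ for $Y\ge3$. This function is analytic, and its zeros are the eigenvalues.

First let $b=0$. The substitution $\varphi=(z+iU)\xi$ gives
\[
\big((z+iU)^2\xi'\big)'=(z+iU)^2\xi .
\]
Thus $\mathcal D$ is defined for bounded $U$, and it depends continuously on $U$ under bounded $L^1$ convergence. For $U=\frac12\mathbf 1_{[-1,1]}$, its zeros are the roots of $z^2+T(z+i/2)^2=0$ with $T=\tanh1$ or $T=\coth 1$. One of them is $\sqrt T(1-i\sqrt T)/(2+2T)$. By Hurwitz's theorem, the flat profile $U=\frac12\exp(-\eta_0/(1-Y^2))$, $|Y|<1$, has an eigenvalue $\lambda_0$ with $\re\lambda_0>0$ and $\im\lambda_0\ne0$ when $\eta_0>0$ is small. Fix this $U$.

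Now let $b=\eta b_1$ with $b_1=\chi(Y-2)\chi(3-Y)$. By Hurwitz's theorem again, there are eigenvalues $\lambda\to\lambda_0$ as $\eta\to0$. Normalize $\varphi=e^{-Y}$ for $Y\ge3$. On $[2,3]$ the equation reads $(\lambda+b)(\varphi''-\varphi)=-b'\varphi'$. Hence $\varphi=e^{-Y}+O(\eta)$ in $C^1[2,3]$, and there
\[
F=2\eta\, b_1'e^{-2Y}\im(1/\lambda)+O(\eta^2).
\]
Since $F=2(\im\bar\varphi\varphi')'$ has integral zero, an integration by parts gives
\[
\Theta=-\frac1{2\gamma}\int\frac{bF}{2\gamma+b}\,dY=-\frac{\eta^2\im(1/\lambda)}{2\gamma^2}\int b_1^2e^{-2Y}dY+O(\eta^3).
\]
This is nonzero for small $\eta>0$.
\end{proof}

These objects are fixed from now on. Let $X_j$ be the space of functions whose derivatives up to order $j$, multiplied by $e^{|Y|/2}$, belong to $L^2(\Real)$.

\begin{lemma}\label{l_res}
There is $\gamma'\in(0,\gamma)$ such that, for all integers $n\ne0$ and $j\ge0$, the inverse $\cR_n(z)^{-1}:X_j\to X_{j+2}$ exists on the line $\re z=\gamma'$ and has norm at most $C_{n,j}$ there.
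\end{lemma}

\begin{proof}
The kernel of $(\partial_Y^2-n^2)^{-1}$ is $-e^{-|nY|}/(2|n|)$, so this operator maps $X_j$ to $X_{j+2}$. Write
\[
\cR_n(z)=(z+b+inU)\,(I+\mathcal K_n(z))\,(\partial_Y^2-n^2).
\]
The operator $\mathcal K_n(z)$ is compact on $X_j$, is analytic for $\re z>0$, and tends to zero as $|z|\to\infty$. By the analytic Fredholm theorem, $I+\mathcal K_n(z)$ is invertible off a discrete set. Choose $\gamma'$ so that the line misses these sets for all $n$ and $j$.
\end{proof}

\section{A porous circuit}\label{s_circuit}

In this section and the next we study the Navier-Stokes-Brinkman system
\begin{equation}\label{NSB}
u_t-\Delta u+(u\cdot\nabla)u+\mu(x,y)u+\nabla p=f,\qquad\operatorname{div}u=0,\qquad u|_{\partial D}=0 .
\end{equation}
Fix integers $N\ge2$ and $M\ge2N+14$, and let $K$ be large. Put
\begin{gather*}
L=K^4,\qquad H=(\ln K)^2,\qquad \eps=K^{-1/(8N)},\\
q_k=\eps^{2k}K^4,\qquad \Lambda_k=q_kK^{2k}\qquad(0\le k\le N).
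\end{gather*}
The $k$-th jet will have width of order $K^{-k}$, flux of order $q_k$ and shear rate of order $\Lambda_k$. Note that $K^{15/4}\le q_k\le K^4$.

In these two sections, $X\lesssim Z$ and $X=O(Z)$ mean that $|X|\le C_\delta K^\delta Z$ for \textit{every} $\delta>0$. Constants never depend on $K$, but they may depend on $N$, $M$ and the number of derivatives taken. In particular, powers of $H$ are $O(1)$. The symbol $C_N$ denotes exponents that depend on $N$ \textit{but not on $M$}.

\subsection{The channel and the drag}

Let $s_0=0$ and $s_{j+1}-s_j=\ell_j:=H^{2(N+1-j)}$ for $0\le j\le N$. With $\beta_*(x)=x\chi(x)$, set
\[
\beta(s)=\sum_{j=0}^N\chi(s-s_j-6)+\beta_*(-s-6)+\beta_*(s-s_{N+1}-6),\qquad w(s)=K^{-\beta(s)}.
\]
Thus $w=K^{-j}$ for $|s-s_j|\le6$. The function $g:=w'/w$ and all its derivatives are $O(1)$. The channel $D$ is the image of the strip $\Sigma=\Real\times(-9H,9H)$ under
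\[
x=L\int_0^sw,\qquad y=w(s)Y,\qquad\text{so that}\quad dx\,dy=Lw^2\,ds\,dY .
\]
It is a simply connected Lipschitz domain with two pointed ends, contained in the disk of radius $K^5$.

Define the wall, the islands $(0\le j\le N)$ and the lane drags $(1\le k\le N)$ by
\begin{align*}
\chi_W&=\chi(|Y|/H-7),\\
\chi_j&=\chi(s-s_j+4)\,\chi(s_{j+1}+4-s)\,\chi\big((-1)^jY/H-3\big)\,\chi\big(6-(-1)^jY/H\big),\\
\mu_k&=\chi(3-|s-s_k|)\,\chi(5-|Y|/H)\left[\Lambda_kb(Y)+2\gamma\Lambda_{k-1}\frac{1-U(Y)}{U(Y)+K^{-1}}\right].
\end{align*}
The drag coefficient is
\[
\mu=\mu_0+K^Mw^{-2}\Big(\chi_W+\sum_{j=0}^N\chi_j\Big)+\sum_{k=1}^N\mu_k,\qquad \mu_0:=Kw^{-2}.
\]
The \textit{core} of island $j$, on which $\chi_j=1$, and the \textit{lane} $k$ are
\[
I_j=[s_j-3,s_{j+1}+3]\times\{4H\le(-1)^jY\le5H\},\qquad T_k=\{|s-s_k|\le1,\ |Y|\le2H\}.
\]
The islands lie alternately above and below the axis. Lane $k$ passes between islands $k-1$ and $k$, so a circulation around island $k$ passes through both $T_k$ and $T_{k+1}$.

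Flatness and the inequality $h^{1-\delta}\le R^\delta(h+R^{-1})$, with $R$ a fixed power of $K$, give
\begin{equation}\label{tame}
|\partial^\alpha\mu|\lesssim\mu
\end{equation}
for all derivatives in $(s,Y)$. From the definitions we also have, for $|s-s_k|\le2$,
\begin{align}
\partial^\alpha(\mu/\Lambda_k-b)&=O(K^{-3/4})&&(|Y|\le3H),\label{fast}\\
(2\gamma+\mu/\Lambda_{k-1})^{-1}&=U/(2\gamma)+O(K^{-3/4})&&(|Y|\le4H).\label{slow}
\end{align}
For \eqref{fast}, note that $\mu_0$ and $K\Lambda_{k-1}$ are at most $K^{-3/4}\Lambda_k$. For \eqref{slow}, note that $2\gamma+\mu/\Lambda_{k-1}$ equals $2\gamma(1+K^{-1})/(U+K^{-1})+O(K^{-3/4})$ for $|Y|\le1$ and is at least $2\gamma K$ elsewhere.

We have $(\partial_x,\partial_y)=w^{-1}\nabla_L$, where
\[
\nabla_L=(\sD,\partial_Y),\qquad \sD=L^{-1}(\partial_s-gY\partial_Y).
\]
The adjoint of $\sD$ in $L^2(\Sigma)$ is $\sD^*=-\sD+g/L$. Put $\cA_c\phi=\partial_Y(c\,\partial_Y\phi)-\sD^*(c\,\sD\phi)$ and $\cA=\cA_1$. For $u=\nabla^\perp\psi$, applying $w^2\nabla^\perp\cdot$ to the left side of the momentum equation in \eqref{NSB} gives
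\begin{equation}\label{E}
\begin{split}
E(\psi)&:=\partial_t\cA\psi+\cA_\mu\psi-\cA(w^{-2}\cA\psi)+\cB(\psi,\psi),\\
\cB(\psi,\phi)&:=\partial_Y\psi\,\sD(w^{-2}\cA\phi)-\sD\psi\,\partial_Y(w^{-2}\cA\phi).
\end{split}
\end{equation}

\subsection{Transfer of flux between lanes}

Fix $1\le k\le N-1$, and let $\varrho=1+\mu/\Lambda_k$ and $\varrho_0=1+\mu_0/\Lambda_k$. Norms in this subsection are those of $L^2(\Sigma)$. Since $\varrho_0$ does not depend on $Y$,
\begin{equation}\label{poinc}
\|\varrho_0^{1/2}\phi\|\le CH\|\varrho_0^{1/2}\partial_Y\phi\|\qquad\text{if }\phi|_{\partial\Sigma}=0 .
\end{equation}

\begin{lemma}\label{l_ell}
Let $\re z\ge\gamma'$ and $c=z+\mu/\Lambda_k$. If $\varrho_0^{-1/2}S\in L^2$, the problem $\cA_c\phi=S$, $\phi|_{\partial\Sigma}=0$, has a unique solution with $\varrho^{1/2}\nabla_L\phi\in L^2$. For every $j$, uniformly in $z$,
\[
\sum_{|\alpha|\le j}\|\varrho^{1/2}\partial^\alpha\nabla_L\phi\|\lesssim\sum_{|\alpha|\le j}\|\varrho_0^{-1/2}\partial^\alpha S\| .
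\]
\end{lemma}

\begin{proof}
We prove the estimate with $|c|$ in place of $\varrho$, which suffices because $\varrho\le C|c|$. The argument of $c$ lies between $0$ and $\arg z$, so $\re(e^{-i\arg z/2}c)\ge|c|/\sqrt2$. The Lax-Milgram lemma and \eqref{poinc} give the case $j=0$.

Next, differentiate the weak form in $s$, as justified by difference quotients. A derivative that does not fall on $\phi$ or $S$ falls on $c$ or on a coefficient of $\sD$. In the first case $|\partial^\alpha c|\lesssim|c|$ by \eqref{tame}. In the second, $\sD$ is replaced by $-L^{-1}g^{(i)}Y\partial_Y$. Either way, the new term is bounded in the energy norm by lower $s$-derivatives of $\phi$. Induction bounds all $\partial_s^j\nabla_L\phi$.

Finally, divide the equation by $c$ and use
\[
\partial_Y\sD\phi=L^{-1}(\partial_s\phi_Y-gY\phi_{YY}-g\phi_Y).
\]
The coefficient of $\phi_{YY}$ becomes $1+L^{-2}g^2Y^2$. Therefore $\partial_Y\nabla_L\phi$ is a linear combination of $S/c$, $\nabla_L\phi$ and $\partial_s\nabla_L\phi$, with coefficients whose derivatives of all orders are $O(1)$. Induction on the number of $Y$-derivatives finishes the proof.
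\end{proof}

By \eqref{tame} and the Sobolev embedding, $L^2$ bounds on all the functions $\varrho^{1/2}\partial^\alpha\nabla_L\phi$ imply the same bounds pointwise. We use this without further comment. Let $A_k(s)=\chi(2-2|s-s_k|)$.

\begin{theorem}[Transfer of flux]\label{t_flux}
Let $c=2\gamma+\mu/\Lambda_k$, and let $\Phi$ solve $\cA_c\Phi=A_k(s)^2F'(Y)$ with $\Phi|_{\partial\Sigma}=0$. There is a real number $Z_k$ with $|Z_k|+|Z_k|^{-1}\lesssim1$ such that, for every $\alpha$,
\[
\partial^\alpha(\partial_Y\Phi-Z_kU)=O(K^{-1/2})\qquad\text{on }T_{k+1}.
\]
\end{theorem}

\begin{remark}\rm
The source is the mean stress of the unstable wave in lane $k$. The theorem says that this stress reproduces the profile $U$ in the narrower lane $k+1$, and that no power of $K$ is lost in the flux.
\end{remark}

\begin{proof}
Let $\zeta\ge0$ be a translate of a fixed smooth bump with integral one, supported in $I_k$. Let $\Gamma$ solve $\cA_c\Gamma=-\zeta$ with $\Gamma|_{\partial\Sigma}=0$. For $\phi\in\{\Phi,\Gamma\}$, Lemma \ref{l_ell} gives
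\begin{equation}\label{ptw}
|\partial^\alpha\nabla_L\phi|\lesssim c^{-1/2}.
\end{equation}
On a core we have $c\ge K^{M-2N-4}$, so $|\phi_s|+|\phi_Y|\lesssim K^{N+6-M/2}\le K^{-1}$. Hence $\phi=\phi_j+O(K^{-1})$ on $I_j$, with constants $\phi_j=O(1)$.

\textit{The profile in a lane.} Let $(\phi,j)$ be $(\Gamma,k)$ or $(\Phi,k+1)$, and consider the region $|s-s_j|\le2$, $|Y|\le4H$. There $\cA_c\phi=0$, $g=0$, and $c$ depends only on $Y$. Also $c\le CK^2$ for $|Y|\le3H$, and $c$ increases with $|Y|$ beyond that. So $\{c\le K^3\}$ is an interval containing $[-3H,3H]$. On this interval, \eqref{ptw} gives
\[
\partial_Y(c\phi_Y)=-L^{-1}c\,\partial_s\sD\phi=O(K^{-5/2}).
\]
Off this interval, $\phi_Y$ and $1/c$ are both $O(K^{-3/2})$. Therefore $\phi_Y=P(s)/c+O(K^{-1})$ throughout the region, where $P(s)=(c\phi_Y)(s,0)=O(1)$. Integrating from one core to the other determines $P(s)$, and we obtain
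\begin{equation}\label{lane}
\phi_Y=\frac{P_\phi}{c}+O(K^{-1}),\qquad P_\phi=(-1)^j(\phi_j-\phi_{j-1})\Big(\int_{-4H}^{4H}\frac{dY}c\Big)^{-1}.
\end{equation}
The last integral lies between $1/C$ and $CH$.

\textit{A lower bound for $P_\Gamma$.} Let $\mathcal G=\int c|\nabla_L\Gamma|^2=\int\zeta\Gamma=\Gamma_k+O(K^{-1})$. The function
\[
\phi_*=\chi(s-s_k+5)\,\chi(s_{k+1}+5-s)\,\chi\big(2(-1)^kY\big)\,\chi\big(7-(-1)^kY/H\big)
\]
equals one on island $k$. Where its gradient is nonzero, there is no wall or island, $\mu_0\le K^{2k+3}$, and the lane drags are met only in $|Y|\le\frac12$. Thus $c\le C$ there, and $\int c|\nabla_L\phi_*|^2\le C\ell_k$. Since $\int c\,\nabla_L\Gamma\cdot\nabla_L\phi_*=1$, we get $\mathcal G\ge1/(C\ell_k)$.

On the other hand, integrating $\Gamma_Y$ from $I_{k-1}$ to $\partial\Sigma$ and using the Cauchy-Schwarz inequality gives
\[
|\Gamma_{k-1}|\le(5H\mathcal G/\ell_{k-1})^{1/2}+O(K^{-1})\le CH^{-1/2}\mathcal G+O(K^{-1}),
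\]
because $\ell_{k-1}=H^2\ell_k$. Thus $\Gamma_k-\Gamma_{k-1}\ge\mathcal G/2$ for large $K$, and $|P_\Gamma|^{-1}\lesssim1$.

\textit{Reciprocity.} The symmetry of $\cA_c$, together with \eqref{lane} and \eqref{fast}, gives
\[
\Phi_k+O(K^{-1})=\int\zeta\Phi=\int A_k^2F\,\Gamma_Y=P_\Gamma\,\Theta\int A_k^2\,ds+O(K^{-3/4}).
\]
By \eqref{Theta}, $|\Phi_k|^{-1}\lesssim1$. The cross-section $s=s_{k+2}$ meets $I_{k+1}$, and $c\ge K$ on all of it. So \eqref{ptw} gives $\Phi_{k+1}=O(K^{-1/2})$. It follows that $|P_\Phi|+|P_\Phi|^{-1}\lesssim1$.

With $Z_k=P_\Phi/(2\gamma)$, equations \eqref{lane} and \eqref{slow} give $\Phi_Y-Z_kU=O(K^{-3/4})$ on $T_{k+1}$. All derivatives of this difference are $O(1)$ by \eqref{ptw}. Interpolation with a derivative of high order gives the claim.
\end{proof}

\section{The cascade}\label{s_cascade}

We work on $-1\le t\le0$. The first jet is imposed directly:
\[
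\psi^{(0)}=q_1\,\chi(2t+2)\,\chi(2-|s-s_1|)\,\chi(3-|Y|/H)\int_0^YU .
\]
Let $u^{(0)}=\nabla^\perp\psi^{(0)}$ and $f_0=u^{(0)}_t-\Delta u^{(0)}+(u^{(0)}\cdot\nabla)u^{(0)}+\mu u^{(0)}$. On the support of $\psi^{(0)}$ we have $u^{(0)}=O(K^5)$ and $\mu=O(K^6)$, and each derivative in $(x,y)$ costs $O(K)$. Hence, for large $K$,
\begin{equation}\label{f0}
|f_0|_m\le K^{m+12}\qquad(0\le m\le N).
\end{equation}
We shall add $N-1$ stages to $\psi^{(0)}$ while leaving $E$ almost unchanged.

\subsection{An approximate solution}

At stage $k$ we use the time $\tau=\Lambda_kt\le0$, and $\partial^\alpha$ denotes derivatives in $(s,Y,\tau)$. An \textit{expansion} is a real sum
\[
\phi=\phi_0+\sum_{1\le j\le k}\ \sum_{n\ne0}\phi_{j,n}\,e^{inLs}
\]
with smooth coefficients, where $\phi_{j,n}=\overline{\phi_{j,-n}}$ is supported in $T_j$ and $n$ ranges over a finite set independent of $K$. Derivatives and products are computed term by term, and products of total frequency zero are assigned to $\phi_0$. We call $\phi_0$ the \textit{mean}, the terms with $j<k$ the \textit{old waves}, and the terms with $j=k$ the \textit{new waves}.

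The induction hypothesis on $\psi=\psi^{(k-1)}$ is the following.

\medskip\noindent
$(\mathrm H_k)$\quad $\psi$ is an expansion without new waves. For every $\alpha$ we have $\partial^\alpha\psi_0=O(K^4)$ and $\partial^\alpha\psi_{j,n}=O(K^4e^{-|Y|/2})$. Moreover, for a sign $\sigma_k=\pm1$,
\begin{equation}\label{jet}
\partial^\alpha(\partial_Y\psi-\sigma_kq_kU)=O(\eps q_k)\qquad\text{on }T_k\times\{-2H\le\tau\le0\}.
\end{equation}

\noindent
The function $\psi^{(0)}$ satisfies $(\mathrm H_1)$ with $\sigma_1=1$.

Let $\|\cdot\|_*$ be the norm of $L^2(e^{-2\gamma'\tau}ds\,dY\,d\tau)$ on $\tau\le0$. An expansion is a \textit{field of order} $\delta$ if it vanishes for $\tau\le-2H$, its mean vanishes on $\partial\Sigma$, and for every $\alpha$
\[
\|\varrho^{1/2}\partial^\alpha\nabla_L\phi_0\|_*\lesssim\delta\eps^2q_k,\qquad
\|e^{|Y|/2}\partial^\alpha\phi_{j,n}\|_*\lesssim\begin{cases}\delta\eps^2q_k,&j<k,\\ \delta\eps q_k,&j=k.\end{cases}
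\]
A \textit{source of order} $\delta$ is defined in the same way, but with no boundary condition and with the first norm replaced by $\|\varrho_0^{-1/2}\partial^\alpha S_0\|_*$. A function $S$ is \textit{negligible} if every $w\,\partial^\alpha S$ is smaller than every power of $K^{-1}$ in the unweighted $L^2$ norm. Note that $w\le2\varrho_0^{-1/2}$.

Define $\cL$ on the coefficients of an expansion by
\[
\partial_\tau\cA+\cA_{\mu/\Lambda_k}\ \text{ on the mean},\qquad
\partial_\tau(\partial_Y^2-n^2)\ \text{ on old waves},\qquad
\cR_{\sigma_kn}(\partial_\tau)\ \text{ on new waves}.
\]
With $\cQ=\Lambda_k^{-1}\cB$, define the linear operator $\cM$ by
\begin{equation}\label{split}
\mathcal E(\phi):=\Lambda_k^{-1}\big(E(\psi+\phi)-E(\psi)\big)=\cL\phi+\cM\phi+\cQ(\phi,\phi).
\end{equation}

\begin{lemma}\label{l_calc}
Assume $(\mathrm H_k)$, and let $\delta,\tilde\delta\le1$.
\begin{itemize}
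\item[(a)] For every source $S$ of order $\delta$ there is a field $\phi$ of order $\delta$ such that $\cL\phi-S$ is negligible. If a coefficient of $S$ is identically zero, so is the corresponding coefficient of $\phi$.
\item[(b)] If $\phi$ is a field of order $\delta$, then $\cM\phi$ is a source of order $\eps\delta$.
\item[(c)] If $\phi$ and $\tilde\phi$ are fields of orders $\delta$ and $\tilde\delta$, then $\cQ(\phi,\tilde\phi)$ is a source of order $\eps\delta\tilde\delta$, except for the mean produced by two new waves, which has order $\delta\tilde\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Multiply each coefficient of $S$ by $e^{-\gamma'\tau}$. Extend it to $\tau>0$ by Seeley's operator \cite{Seeley}, which acts in $\tau$ only and is bounded on every Sobolev space. The Fourier transform in $\tau$ replaces $\partial_\tau$ by a number $z$ with $\re z=\gamma'$. Invert by Lemma \ref{l_ell} for the mean, by $z^{-1}(\partial_Y^2-n^2)^{-1}$ for old waves, and by Lemma \ref{l_res} for new waves. The last two inverses act in $Y\in\Real$, commute with $\partial_s$ and preserve supports in $s$. Plancherel's theorem gives the required bounds.

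Now multiply by $\chi(2+\tau/H)$, and multiply the waves also by $\chi(2-|Y|/H)$. The errors are supported in $\tau\le-H$ or, for waves, in $|Y|\ge H$. There the weights supply a factor $e^{-\gamma'H}$ or $e^{-H/2}$. Since $H=(\ln K)^2$, these errors are negligible.

(b), (c) In each product we bound one factor pointwise and the other in $\|\cdot\|_*$. By \eqref{poinc}, a field of order $\delta$ satisfies $\|\varrho_0^{1/2}\partial^\alpha\phi_0\|_*\lesssim\delta\eps^2q_k$ for all $\alpha$. We also use $K^{-3/4}\le\eps$.

\textit{Terms containing only means.} Each term of $\cB$ contains the operator $\sD$, which contributes $O(L^{-1})=O(K^{-4})$ on a mean. Consider the viscous term, and the interaction of $\phi_0$ with any mean of size $O(K^4)$. In \eqref{split}, both are differential operators in $\phi_0$ with coefficients
\[
O(\Lambda_k^{-1}w^{-2})=O(K^{-1}\varrho_0).
\]
They therefore gain a factor $K^{-1}$.

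All other terms are supported in the lanes. There $w$ is constant, and $\sD$ acts on a wave coefficient as $in+L^{-1}\partial_s$. Replacing it by $in$ makes a relative error $O(L^{-1})$.

\textit{Lanes $j<k$.} Here $\mu/\Lambda_k$ and $K^4\Lambda_k^{-1}w^{-2}$ are $O(K^{-1})$. So drag and viscosity on old waves, and all interactions involving an old wave, gain $K^{-1}$. They produce only means and old waves, which are measured on the same scale $\eps^2q_k$.

\textit{Lane $k$.} Here $\Lambda_k^{-1}w^{-2}=q_k^{-1}$, and $\psi$ has no waves, so $\cM$ maps new waves to new waves. Viscosity gains $q_k^{-1}$. By \eqref{fast}, the drag term is $\cA_b$ up to $O(K^{-3/4})$. By \eqref{jet} and $\partial^\alpha\sD\psi=O(1)$, the operator $\cQ(\psi,\cdot)+\cQ(\cdot,\psi)$ equals
\[
in\sigma_k\big[U(\partial_Y^2-n^2)-U''\big]
\]
up to coefficients of size $O(\eps)$. These leading terms are exactly those in $\cL$, which proves (b).

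In $\cQ$, a mean and a new wave produce a new wave of size $\delta\tilde\delta\eps^3q_k$. Two new waves produce terms of size $\delta\tilde\delta\eps^2q_k$. This has order $\eps\delta\tilde\delta$ as a new wave and order $\delta\tilde\delta$ as a mean, which proves (c).
\end{proof}

\begin{algorithm}[Stage $k$]\label{alg}\rm
Given $\psi^{(k-1)}$ satisfying $(\mathrm H_k)$, take $\Phi$ and $Z_k$ from Theorem \ref{t_flux} and set $a=\eps|Z_k|^{-1/2}$. Start from
\begin{equation}\label{ansatz}
\phi=q_k\,\chi(2+\tau/H)\Big[2aA_k\,\chi(2-|Y|/H)\re\big(e^{\lambda\tau+i\sigma_kLs}\varphi(Y)\big)+\sigma_ka^2e^{2\gamma\tau}\Phi\Big].
\end{equation}
Repeat the following two steps a number of times independent of $K$, setting negligible terms aside.\\
Step 1: Use Lemma \ref{l_calc}(a) to cancel the new waves of $\mathcal E(\phi)$, and add the correction to $\phi$.\\
Step 2: In the same way, cancel the mean and the old waves of the updated $\mathcal E(\phi)$.\\
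Finally, put $\psi^{(k)}=\psi^{(k-1)}+\phi$.
\end{algorithm}

\begin{theorem}[Approximate cascade]\label{t_app}
For large $K$ there is a smooth $\psi$ on $\overline\Sigma\times[-1,0]$, vanishing on $\partial\Sigma$ and equal to $\psi^{(0)}$ for $t\le-\frac12$, such that
\begin{align}
\|w\,\partial_t^i(E(\psi)-E(\psi^{(0)}))\|_{L^2(\Sigma\times(-1,0))}&\le K^{-M}&&(i\le1),\label{res}\\
\sup_t\|\mu^{1/2}\partial_t^i\partial_{s,Y}^\alpha\nabla_L\psi\|_{L^2(\Sigma)}&\le K^{C_N}&&(i\le2,\ |\alpha|\le3),\label{size}\\
\|\partial_Y^2\psi(t)\|^2_{L^2(T_N)}&\ge K^7&&(-1\le\Lambda_Nt\le0).\label{big}
\end{align}
\end{theorem}

\begin{remark}\rm
We do not claim that this flow is stable, and $\lambda$ need not be the most unstable eigenvalue. Only the size of the residual matters, because the force will be chosen afterwards.
\end{remark}

\begin{proof}
We run Algorithm \ref{alg} for $k=1,\dots,N-1$.

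\textit{The first residual.} Since $a\lesssim\eps$ and $\gamma>\gamma'$, \eqref{ansatz} is a field of order $1$. Up to negligible terms, $\cL$ annihilates its wave and maps its mean to $\sigma_ka^2q_ke^{2\gamma\tau}A_k^2F'$. For the wave part $W$ we have
\[
\cQ(W,W)=q_k^{-1}\big[\sD(W_Y\,\cA W)-\partial_Y(\sD W\,\cA W)\big].
\]
The mean of the first term has order $L^{-1}$. For the second, note that
\[
2\re\big(i\sigma_k\varphi\,\overline{(\varphi''-\varphi)}\big)=\sigma_kF .
\]
So the mean of $\cQ(W,W)$ is $-\sigma_ka^2q_ke^{2\gamma\tau}A_k^2F'$, up to a source of order $L^{-1}$ and negligible terms. The two leading means cancel. By Lemma \ref{l_calc}, $\mathcal E(\phi)$ is a source of order $\eps$ plus a negligible function.

\textit{The corrections.} Suppose the source has order $\delta\le\eps$. Step 1 adds new waves of order $\delta$. By Lemma \ref{l_calc}(b) and (c), the resulting source still has order $\delta$, and its new waves have order $\eps\delta$. Step 2 adds a field of order $\delta$ without new waves. The exception in (c) does not occur, so the whole source now has order $\eps\delta$.

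Thus finitely many rounds make the residual smaller than any prescribed power of $K^{-1}$. The final $\phi$ differs from \eqref{ansatz} by a field of order $\eps$.

\textit{The next jet.} The first two bounds in $(\mathrm H_{k+1})$ follow from the Sobolev embedding and $\Lambda_k\le\Lambda_{k+1}$. It remains to check \eqref{jet} on $T_{k+1}$ for $-2H\le\Lambda_{k+1}t\le0$. There $\psi^{(0)}$ and all waves vanish, and $\mu\ge K^{2k+3}$. So the mean added at a stage $j<k$ contributes to $\partial^\alpha\partial_Y\psi^{(k)}$ at most
\[
O\big(K^4(\Lambda_j/\mu)^{1/2}\big)=O(K^{7/2})=O(\eps q_{k+1}).
\]
The corrections at stage $k$ also contribute $O(\eps q_{k+1})$. In \eqref{ansatz} we have $e^{2\gamma\Lambda_kt}=1+O(K^{-1})$, with all derivatives in the new time, and $a^2q_k|Z_k|=q_{k+1}$. Theorem \ref{t_flux} now gives \eqref{jet} with $\sigma_{k+1}=\sigma_k\operatorname{sign}Z_k$.

Take $\psi=\psi^{(N-1)}$. Summing the residuals of the stages gives \eqref{res}, and $(\mathrm H_N)$ gives \eqref{big}. For \eqref{size}, recall that each stage is a field of order $1$, that $\mu\le\Lambda_k\varrho$ everywhere, and that $\mu\le C\Lambda_N$ on the lanes and on $\operatorname{supp}\psi^{(0)}$. A time derivative costs at most $\Lambda_N$, and a derivative of a phase costs $CL$. The parameter $M$ and the number of rounds affect only the constants hidden in $\lesssim$.
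\end{proof}

\subsection{An exact solution}

Let $(v,\xi)_\mu=(\nabla v,\nabla\xi)+(\mu v,\xi)$, with norm $\|\cdot\|_\mu$. For fixed $K$, the function $w^2\mu$ is bounded. So the Poincar\'e inequality on vertical segments shows that $\|\cdot\|_\mu$ is an equivalent norm on $V(D)$.

\begin{theorem}[Enstrophy burst with drag]\label{t_drag}
For each $N\ge2$ there is $K_0(N)$ such that the following holds for $K\ge K_0(N)$. There are a simply connected Lipschitz domain $D$ in the disk of radius $K^{-2}$, a smooth $\mu\ge1$ on $D$ for which $\|\cdot\|_\mu$ is an equivalent norm on $V(D)$, intervals $I\subset[-t_0,0]$, and a spatially smooth force with
\[
f(-t_0)=0,\qquad |f|_m\le K^{8m+48}\quad(0\le m\le N),
\]
such that the solution of \eqref{NSB} with $u(-t_0)=0$ satisfies
\[
\frac1{|I|}\int_I\|\nabla u\|^2dt\ge2K^{2N}.
\]
\end{theorem}

\begin{proof}
We work in the channel of Section \ref{s_circuit} and rescale at the end. Define
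\[
\langle\mathcal N(v),\xi\rangle=(v_t,\xi)+(v,\xi)_\mu-(v\otimes v,\nabla\xi)-(f_0,\xi),\qquad\xi\in V(D),
\]
and let $\|\cdot\|_{-1}$ be the norm dual to $\|\cdot\|_\mu$. Take $v=\nabla^\perp\psi$, with $\psi$ from Theorem \ref{t_app}. For $\xi=\nabla^\perp\phi$ with $\phi\in C_c^\infty(D)$,
\[
\langle\mathcal N(v),\xi\rangle=-L\int_\Sigma\big(E(\psi)-E(\psi^{(0)})\big)\phi\,ds\,dY,\qquad
\|w^{-1}\phi\|_{L^2(\Sigma)}\le CH^2L^{-1/2}\|\nabla\xi\| .
\]
By \eqref{res}, $\mathcal N(v)$ and its time derivative are at most $K^{3-M}$ in $L^2(-1,0;\|\cdot\|_{-1})$.

\textit{The no-slip condition.} Let $\delta=K^{-M/2}$ and
\[
\psi^b=\chi\big(2-(9H-|Y|)/\delta\big)\psi,\qquad v^b=\nabla^\perp\psi^b,\qquad\tilde u=v-v^b .
\]
In the layer $9H-|Y|\le2\delta$ we have $\delta^{-2}\le w^2\mu\le2\delta^{-2}$. Measure functions there in $L^\infty\cap L_Y^\infty L^2_s$. By \eqref{size}, \eqref{tame} and the Sobolev embedding, $w^{-1}\partial^\alpha\nabla_L\psi$ is at most $\delta K^{C_N}$ for $|\alpha|\le1$. Since $\psi$ vanishes on $\partial\Sigma$, $w^{-1}\psi$ is at most $\delta^2K^{C_N}$. Hence $v^b$ is at most $\delta K^{C_N}$, and $w\nabla v^b$ is at most $K^{C_N}$. The same holds for two time derivatives. Integrating over the layer gives
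\[
\|\partial_t^iv^b\|_\mu^2\le\delta K^{C_N}\qquad(i\le2).
\]
The stream function of $\tilde u$ vanishes near $\partial\Sigma$, and by \eqref{size} its truncations in $s$ converge in $H^2(D)$. Thus $\tilde u\in V(D)$. Since $\mu\ge w^{-2}$, \eqref{size} also bounds $v$ and $v_t$ pointwise. With $r=\mathcal N(\tilde u)$ we obtain
\begin{equation}\label{small}
\|\tilde u\|_{L^\infty}+\|\tilde u_t\|_{L^\infty}\le B:=K^{C_N},\qquad
\int_{-1}^0\big(\|r\|_{-1}^2+\|r_t\|_{-1}^2\big)dt\le K^{C_N-M/2}.
\end{equation}
Moreover, $r=0$ for $t\le-\frac12$.

\textit{The force.} Let $\kappa=4B^2$, and let $J=\exp(\Delta/(4\kappa))$ be the heat operator on $\Real^2$. By Plancherel's theorem, $\kappa(Je,e)\ge4B^2\|e\|^2-\frac14\|\nabla e\|^2$. Solve
\[
(e_t,\xi)+(e,\xi)_\mu+\kappa(Je,\xi)=(e\otimes\tilde u+\tilde u\otimes e+e\otimes e,\nabla\xi)-\langle r,\xi\rangle,\qquad e(-1)=0,
\]
in $V(D)$ by the Galerkin method. Then $u=\tilde u+e$ solves \eqref{NSB} from rest, with the force
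\[
f=f_0-\kappa Je .
\]
Taking $\xi=e$ gives
\[
\frac d{dt}\|e\|^2+\|e\|_\mu^2\le2\|r\|_{-1}\|e\|_\mu .
\]
Differentiating in time, taking $\xi=e_t$ and using Ladyzhenskaya's inequality gives
\[
\frac d{dt}\|e_t\|^2\le C\big(\|\nabla e\|^2\|e_t\|^2+B^2\|e\|^2+\|r_t\|_{-1}^2\big).
\]
For large $M$ the first inequality gives $\int\|\nabla e\|^2dt\le1$. Then \eqref{small} yields
\[
\sup_t\big(\|e\|^2+\|e_t\|^2\big)+\int_{-1}^0\|\nabla e\|^2dt\le K^{C_N-M/2}.
\]
The norm of $\kappa J:L^2\to C^N$ is at most $K^{C_N}$. None of the exponents $C_N$ depends on $M$, so we can fix $M=M(N)$ such that
\[
|\kappa Je|_N\le1,\qquad \Lambda_N\int_{-1}^0\|\nabla e\|^2dt\le1 .
\]
By \eqref{f0}, $|f|_m\le K^{m+13}$ for $m\le N$. On $I=[-\Lambda_N^{-1},0]$, estimate \eqref{big} gives $\|\nabla\tilde u\|^2\ge LK^{2N}K^7$. So the average of $\|\nabla u\|^2$ over $I$ exceeds $2K^{2N}$.

\textit{Rescaling.} With $\rho=K^{-7}$, replace $u$, $\mu$ and $f$ by $\rho^{-1}u$, $\rho^{-2}\mu$ and $\rho^{-3}f$, evaluated at $(x/\rho,y/\rho,t/\rho^2)$. This preserves \eqref{NSB}, increases $\|\nabla u\|$, and multiplies $|f|_m$ by at most $K^{7(m+5)}$.
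\end{proof}

\section{No-slip flows}\label{s_noslip}

\subsection{Replacing the drag by obstacles}

Fix $N$ and $K$, and take $D$, $\mu$, $f$, $I$ and $t_0$ from Theorem \ref{t_drag}. After a translation, let $Q$ be an open square in the unit disk that contains $\overline D$. Set $\mu=\infty$ on $Q\setminus D$. From now on $x$ denotes a point of the plane.

Divide $Q$ into $n^2$ squares $Q_i$ with side $d$ and centers $x_i$, and put
\[
\hat\mu_i=\min\{\mu(x_i),d^{-1}\},\qquad l_i=\frac{4\pi}{d^2\hat\mu_i},\qquad a_i=d^2e^{-l_i}.
\]
Let $O_n$ be the union of the closed disks of radius $a_i$ about $x_i$. An open subset $\Omega$ of the unit disk is \textit{$n$-admissible} if $\Omega\cap Q=Q\setminus O_n$. Nothing is assumed about $\Omega$ outside $Q$.

The next lemma is a form of Allaire's theorem \cite{Allaire}. We include a proof because our $\mu$ is variable and unbounded.

\begin{lemma}\label{l_hom}
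Let $\Omega_n$ be $n$-admissible, and let $\xi=\nabla^\perp\phi$ with $\phi\in C_c^\infty(D)$. There are $\xi_n\in V(\Omega_n)$, supported in $D$ and converging weakly to $\xi$ in $H^1$, with the following property. If $v_n\in V(\Omega_n)$ and $v_n\rightharpoonup v$ in $H^1(\Real^2)$, then $v=0$ a.e.\ in $Q\setminus D$ and
\[
(\nabla v_n,\nabla\xi_n)\to(v,\xi)_\mu .
\]
\end{lemma}

\begin{proof}
Let $B_i$ be the disk of radius $d^2$ about $x_i$, and let $l=\ln|x-x_i|$. For a function $\psi=(x-x_i)\cdot h(l)$, polar coordinates give, on any annulus about $x_i$,
\begin{equation}\label{hess}
\int|\nabla^2\psi|^2dx=\pi\int\big(|h''+h'|^2+3|h'|^2\big)dl .
\end{equation}

\textit{Lower bound.} Apply \eqref{hess} to the first angular Fourier mode of the stream function of $v_n$. Different modes are orthogonal for this energy. At the edge of the obstacle we have $h=h'=0$, so $\int h''\cdot h'\,dl\ge0$. On $\partial B_i$, the divergence theorem gives $|h|=|\bar v_{n,i}|$, where $\bar v_{n,i}$ is the average of $v_n$ over $B_i$. Therefore
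\[
\int_{B_i}|\nabla v_n|^2\ge\frac{4\pi}{l_i}|\bar v_{n,i}|^2=d^2\hat\mu_i|\bar v_{n,i}|^2 .
\]
Comparing averages over dyadic disks gives
\[
\|v_n-\bar v_{n,i}\|^2_{L^2(Q_i)}\le Cd^2|\ln d|\,\|\nabla v_n\|^2_{L^2(Q_i)} .
\]
So the step function with values $\bar v_{n,i}$ converges to $v$ in $L^2(Q)$. The total area of the $B_i$ tends to zero. Weak lower semicontinuity outside these disks, and Fatou's lemma for the sum over them, yield
\begin{equation}\label{liminf}
\liminf\int_Q|\nabla v_n|^2\ge\int_Q\big(|\nabla v|^2+\mu|v|^2\big).
\end{equation}
In particular, $v=0$ a.e.\ in $Q\setminus D$.

\textit{Test fields.} Choose smooth $\eta_n:\Real\to[0,1]$ equal to $1$ near $(-\infty,0]$ and to $0$ near $[1,\infty)$, with $|\eta_n'|\le2$, $|\eta_n''|\le d^{-1}$ and $\int|\eta_n'|^2\to1$. Let $\xi_n=\nabla^\perp\phi_n$, where
\[
\phi_n=\phi-\sum_i\eta_n\Big(\frac{\ln(|x-x_i|/a_i)}{l_i}\Big)\big(\phi-\phi(x_i)\big).
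\]
This function is constant near each obstacle, so $\xi_n\in V(\Omega_n)$ for large $n$.

Split $\phi-\phi(x_i)$ into its linear part and a remainder. By \eqref{hess}, the linear part gives the $i$-th correction the energy $(1+o(1))d^2\mu(x_i)|\xi(x_i)|^2$. The remainders give terms with bounded second derivatives on a set of vanishing area. Hence $\xi_n\rightharpoonup\xi$ and $\|\nabla\xi_n\|^2\to\|\xi\|_\mu^2$.

Finally, apply \eqref{liminf} to $\xi_n+\alpha v_n$ with $\alpha\in\Real$. Every limit point $z$ of $(\nabla v_n,\nabla\xi_n)$ satisfies $2\alpha z+C\alpha^2\ge2\alpha(v,\xi)_\mu$. Letting $\alpha\to0$ from both sides gives $z=(v,\xi)_\mu$.
\end{proof}

\begin{theorem}[Enstrophy burst with obstacles]\label{t_obst}
There is an integer $n$ such that, on every $n$-admissible set, every weak solution of \eqref{NS} with $\nu=1$, force $f$ and $\|u(-t_0)\|\le1/n$ satisfies
\[
\frac1{|I|}\int_I\|\nabla u\|^2dt\ge K^{2N}.
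\]
\end{theorem}

\begin{proof}
Suppose that for each large $n$ there is a counterexample $u_n$ on an $n$-admissible set $\Omega_n$. The energy inequality bounds $u_n$ in $L^\infty L^2\cap L^2H^1$. Ladyzhenskaya's inequality then bounds $\partial_tu_n$ in $L^2V(\Omega_n)'$. Hence
\[
\int\|u_n(t+h)-u_n(t)\|^2dt\le Ch ,
\]
and a subsequence converges to some $u$, weakly in $L^2H^1$ and strongly in $L^2L^4$.

Let $\theta(t)$ be smooth with $\theta(0)=0$, and apply Lemma \ref{l_hom} to $v_n=\int\theta u_n\,dt$. It shows that $u$ vanishes in $Q\setminus D$. Since $D$ is Lipschitz, $u|_D\in L^2V(D)$ \cite[Ch.~I]{Temam1}. Now test the equation for $u_n$ with $\theta\xi_n$. The lemma gives the limit of the viscous term. The other terms converge because $\xi_n\to\xi$ in $L^4$.

So $u|_D$ is a weak solution of \eqref{NSB} starting from rest. By uniqueness, it is the solution of Theorem \ref{t_drag}. Lower semicontinuity gives $\liminf|I|^{-1}\int_I\|\nabla u_n\|^2dt\ge2K^{2N}$, a contradiction.
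\end{proof}

\subsection{Failure of polynomial long-time bounds}

\begin{theorem}[No polynomial long-time $H^1$ bound]\label{t_main}
There is a connected open set $\Omega_*$, obtained from the unit disk by removing its center and a sequence of disjoint closed disks that accumulate only at the center, with the following property. For all integers $m,p\ge0$ there is $\nu_0>0$ such that, for every $0<\nu\le\nu_0$, there is a time-periodic, spatially smooth force with $|f|_m\le1$ for which every weak solution of \eqref{NS} on $\Omega_*$ satisfies
\begin{equation}\label{main}
\operatorname*{ess\,sup}_{t\ge T}\|\nabla u(t)\|\ge\nu^{-p}\qquad\text{for all }T>0 .
\end{equation}
For each such $\nu$, \eqref{main} also holds on a smooth domain obtained from the unit disk by removing finitely many of these disks.
\end{theorem}

\begin{remark}\rm
The enstrophy in \eqref{main} is bounded for large times, since Ladyzhenskaya's estimate for $u_t$ \cite{Lady} needs no boundary regularity. Indeed, take $\nu=1$ and $|f|_0\le G$ with $G\ge1$. Then
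\[
\frac d{dt}\|u_t\|^2+\|\nabla u_t\|^2\le C\|\nabla u\|^2\|u_t\|^2+CG^2 .
\]
On $[T,T+1]$ with $T$ large, we have $\int\|\nabla u\|^2\le CG^2$ and $\int\|u_t\|_{V'}^2\le CG^4$. Multiplying by $(t-T)^2$ and using $\|u_t\|^2\le\|u_t\|_{V'}\|\nabla u_t\|$ gives $\|u_t(T+1)\|\le e^{CG^2}$. This bounds $\|\nabla u\|^2=(f-u_t,u)$. After rescaling, the best long-time bound on $\Omega_*$ is therefore at most $\exp(C\,Re^4)$, and by the theorem it exceeds every power of $Re$.
\end{remark}

\begin{proof}
Let $K_i=2^i$, and choose $N_i\to\infty$ so slowly that $K_i\ge K_0(N_i)$ for all large $i$. For large $i$, the squares $Q^i$ with center $(2^{-i},0)$ and side $4K_i^{-2}$ are disjoint. Place in $Q^i$ the obstacles given by Theorem \ref{t_obst} for $(N_i,K_i)$, and let $n_i$ be the corresponding integer. Remove all these obstacles, and the origin, from the unit disk. The resulting set $\Omega_*$ is open and connected, and it is admissible for every square $Q^i$. The unit disk with only the obstacles of $Q^i$ removed is admissible for $Q^i$ as well, so the argument below also applies to it.

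Let $f^i$ be the force belonging to $Q^i$. Reflect it evenly across $t=0$, and extend it by zero and periodically, with a period $P>2t_0$. Since $f^i(-t_0)=0$, this does not change $|f^i|_m$. For $\nu=1$, the energy and Poincar\'e inequalities give $\frac d{dt}\|u\|\le-\|u\|+\|f^i\|_{L^2(\Omega_*)}$. Hence every solution satisfies
\[
\limsup_{j\to\infty}\|u(jP-t_0)\|\le C|f^i|_0\,e^{-(P-2t_0)}.
\]
Choose $P$ so that the right side is less than $1/n_i$. By Theorem \ref{t_obst}, the average of $\|\nabla u\|^2$ over $jP+I$ is at least $K_i^{2N_i}$ for all large $j$.

Now let $\nu$ be small and $c=8m+48$. Choose $i$ with $K_i^c\le\nu^{-2}<K_{i+1}^c$. Then $N_i\ge m$ if $\nu$ is small enough. The functions
\[
u^\nu(x,t)=\nu\,u(x,\nu t),\qquad f^\nu(x,t)=\nu^2f^i(x,\nu t)
\]
solve \eqref{NS} with viscosity $\nu$, and every solution with force $f^\nu$ arises in this way. We have $|f^\nu|_m\le\nu^2K_i^c\le1$ and
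\[
\operatorname*{ess\,sup}_{t\ge T}\|\nabla u^\nu\|\ge\nu K_i^{N_i}\ge\nu\big(\tfrac12\nu^{-2/c}\big)^{N_i}.
\]
Since $N_i\to\infty$ as $\nu\to0$, the right side exceeds $\nu^{-p}$ for all small $\nu$.
\end{proof}

\begin{corollary}[Numerical methods]\label{c_num}
Take $\nu$, $f$ and either domain $\Omega$ from Theorem \ref{t_main}, and let $u$ be the solution with $u(0)=0$. Let $\omega_h$ be the discrete vorticities of any method, interpolated in time. If $\omega_h\to\nabla\times u$ in distributions on $\Omega\times(0,\infty)$ as the discretization is refined, then
\[
\liminf_{h\to0}\ \sup_{t\ge T}\|\omega_h(t)\|\ge Re^{\,p}\qquad\text{for all }T>0 .
\]
\end{corollary}

\begin{remark}\rm
Here $\omega_h$ may be the curl of a discrete velocity, or an independent unknown as in \cite{HOR}. Since $p$ is arbitrary, no convergent method on $\Omega_*$ satisfies $\sup_t\|\omega_h\|\le C\,Re^{p}$ for all forces with $|f|_m\le1$ and all fine discretizations, even if $C$ and $p$ depend on the domain and on the method.
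\end{remark}

\begin{proof}
For $u\in V(\Omega)$ we have $\|\nabla\times u\|=\|\nabla u\|$. The norm of $L^\infty(T,\infty;L^2(\Omega))$ is lower semicontinuous under convergence in distributions, so the claim follows from \eqref{main}.
\end{proof}

\section{Conclusions and Future Directions}

We have shown that no-slip obstacles can amplify the enstrophy of a planar flow beyond every power of the Reynolds number. This happens on a fixed domain, with a regular force of unit size, for every initial velocity and at arbitrarily late times. On general domains, superpolynomial constants in long-time $H^1$ estimates therefore come from the equations themselves, and no choice of scheme can remove them. The construction is asymptotic, and we make no claim about Reynolds numbers within reach of computation.

Three questions remain. The first is whether a polynomial bound holds on each fixed smooth domain. Our circuit needs new obstacles at every stage, and a proof of such a bound would have to use the geometry of the boundary quantitatively. The second is whether the force can be taken independent of time. The third is the true growth rate on general domains, which is now known to exceed every power of $Re$ and to be at most exponential in a power of $Re$.

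\end{document}
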